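\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ax}[1]{\textup{\textsf{#1}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{One Side Is Enough:\\Linear-Time Verification of Near-Rings and Skew Trusses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two $n\times n$ tables define operations $+$ and $\cdot$ on a set $S$, and we must decide whether they satisfy a given list of axioms. Ding (2026) showed that the full list of ring axioms can be verified deterministically in linear time, that is, in time $O(n^2)$. His algorithm uses the commutativity of addition and both distributive laws. We prove the following.
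\begin{itemize}
\item Addition may be any group, and one distributive law suffices, even in a weaker affine form. In particular, near-rings and skew trusses can be verified deterministically in time $O(n^2)$.
\item The group axioms mark the boundary. Any subset of the ring axioms that contains a distributive law either includes the axioms of an additive group and is verifiable in deterministic time $O(n^2)$, or is at least as hard to verify as detecting a triangle in an $n$-vertex graph.
\end{itemize}
The main ingredient is a deterministic associativity test for multiplications that distribute on one side only. Such a multiplication is not determined by its values on additive generators, and it may need $n-1$ multiplicative generators. All our algorithms are elementary.
\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

A finite algebraic structure $(S,+,\cdot)$ with $|S|=n$ can be handed to an algorithm as two $n\times n$ Cayley tables. The verification problem asks whether these tables obey a prescribed list of axioms. Commutativity and the existence of neutral elements and inverses can be read off in time $O(n^2)$, which is linear in the input. The laws
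\[
(ab)c=a(bc),\qquad a(b+c)=ab+ac,\qquad (b+c)a=ba+ca
\]
have three variables, and checking them by brute force takes cubic time.

Taken one at a time, these laws are difficult. Light's test (see \cite{CP61}) checks associativity in time $O(kn^2)$ given $k$ generators, but $k$ can be of order $n$. Rajagopalan and Schulman~\cite{RS00} check it in time $O(n^2)$ with constant error probability, and we know of no derandomization of their test. Dudek, Fischer, Gokaj, Jin, K\"unnemann, Mao, and Red\v{z}i\'c~\cite{DFG26} proved that checking a distributive law is at least as hard as triangle detection, for which the fastest known algorithms use matrix multiplication and are not quadratic.

Taken together, the laws can be easier. Evra, Gadot, Klein, and Komargodski~\cite{EGKK24} verify groups deterministically in time $O(n^2)$, using the Classification of Finite Simple Groups (CFSG). Building on this, \cite{DFG26} obtained the same bound for fields, and a randomized quadratic algorithm for rings. Ding~\cite{Ding26} then gave a deterministic $O(n^2)$-time algorithm for rings that does not use CFSG. This running time cannot be lowered, but one can ask about the hypotheses:
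\begin{center}
Which of the ring axioms does linear-time verification really need?
\end{center}

Ding's algorithm decomposes $(S,+)$ into cyclic groups, rebuilds the multiplication from the products of additive generators, and tests associativity on triples of generators. The first step needs addition to be commutative, and the other two need both distributive laws. Deleting commutativity and one distributive law from the ring axioms gives the classical notion of a \emph{near-ring}~\cite{Pilz83}. For near-rings, restricting one variable to additive generators gives a deterministic $O(n^2\log n)$ bound, and we are not aware of a better one in the literature. We obtain the optimal bound.

\begin{theorem}[Main theorem; informal]\label{thm:intro-main}
Whether two $n\times n$ tables define a near-ring can be decided deterministically in time $O(n^2)$. The same holds for skew trusses, in which the distributive law is weakened to $a(b+c)=ab-a0+ac$.
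\end{theorem}

Skew trusses~\cite{Brz19} are a common generalization of rings, near-rings, and the skew braces~\cite{GV17} that arise in the study of the Yang--Baxter equation. Our algorithms cover each of these classes, so they contain the theorem of~\cite{Ding26} as a special case. Combined with a reduction, they also answer the question above whenever some law connects the two operations.

\begin{theorem}[Dichotomy; informal]\label{thm:intro-dichotomy}
Let $\X$ be a subset of the ring axioms that contains a distributive law. If $\X$ includes the axioms making $(S,+)$ a group, then $\X$ can be verified deterministically in time $O(n^2)$. Otherwise, triangle detection in $n$-vertex graphs reduces in time $O(n^2)$ to verifying $\X$ on $O(n)$ elements.
\end{theorem}

For example, semirings fall on the hard side. We also record that \emph{adding} axioms is free: every class of not necessarily associative rings defined by finitely many identities can be verified in time $O(n^2)$ (Theorem~\ref{thm:identities}).

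The strongest statement one could want is a deterministic $O(n^2)$-time associativity test for an \emph{arbitrary} table. We do not prove this. Our test requires the rows of the table to be affine maps of a given group, and the general case remains open.

\paragraph{Related Work.}
We follow \cite{Ding26} in verifying distributivity before associativity. Our subgroup routine is a form of Dimino's classical algorithm for listing a group coset by coset (see \cite{But91}). It yields a short group test without CFSG, which we include to be self-contained and do not claim as new: as reported in \cite{Ding26}, Beals~\cite{Beals26} had already removed CFSG from group verification. The second inference rule in Lemma~\ref{lem:rules} is a variant of the calculation behind Light's test. Our reduction adapts the one in~\cite{DFG26}, whose multiplication is not associative, so that the remaining axioms hold. The main new contribution is the associativity test of Section~\ref{sec:assoc}.

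\section{Technical Overview}

\begin{center}
\textbf{TL;DR:} \emph{If the rows of the multiplication table have kernels of size about $2^j$, then a pair $(a,b)$ can be certified with about $j$ checks, and only about a $2^{-j}$ fraction of the pairs need to be checked.}
\end{center}

Let $G=(S,+)$, and suppose for this overview that the law to be verified is $a(b+c)=ab+ac$. It says that each row $c\mapsto ac$ is an endomorphism of $G$, and it says nothing about how different rows are related. For instance, take any $Y\subseteq G\setminus\{0\}$, and put $ab=b$ for $a\in Y$ and $ab=0$ otherwise. Each of these $2^{n-1}$ tables is a near-ring, so the products of a few additive generators do not determine the table. For $Y=G\setminus\{0\}$, every nonzero element is needed as a multiplicative generator, so Light's test does not help either.

\paragraph{Idea 1 (for distributivity): A Test Set of Linear Size.}
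Build $G$ along a chain of subgroups, adding one generator at a time. At each step it is enough to test one equation per element and one per pair consisting of a coset and a generator. The subgroups grow geometrically, so this gives $4n$ equations that certify any homomorphism out of $G$. Applying them to every row takes $O(n^2)$ time.

\paragraph{Idea 2 (for associativity): Borrowing from a Neighbor.}
Call a pair $(a,b)$ \emph{good} if $(ab)c=a(bc)$ for all $c$. The elements $c$ that satisfy this equation form a subgroup, so $\log n$ checks per pair suffice. Our task is to bring this down to $O(1)$ on average.

Suppose that all pairs $(y,x)$ are good for some fixed $x$, and that $(a,bx)$ is good. Then one check shows that the equation for $(a,b)$ holds on the whole image $xG$. If row $x$ has a kernel of size $2^j$, this image has index $2^j$, and $j$ more checks finish the pair. We therefore arrange the elements $b$ in a forest with edges $b\to bx$, using few distinct $x$. A root $b$ has no neighbor to borrow from, and it costs $\log|bG|$ checks. We grow the forest so that almost every root with a large image has a large tree, over which this cost is spread.

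\paragraph{Idea 3 (for the last factor): Learning the Kernels.}
Now suppose that row $a$ has a kernel $K_a$ of size about $2^j$. We would like to check only one $b$ in each coset of $K_a$. This is valid if, for each $w\in K_a$, a certain subgroup $D_w$ lies in $K_a$. We cannot afford to compute all the $D_w$. However, every row that has already been verified and has $w$ in its kernel gives an upper bound on $D_w$, and we keep the intersection of these bounds.

Either the current bounds justify the shortcut, or we verify row $a$ without it and thereby tighten the bounds for at least half of $K_a$. Among rows with kernels of size about $2^j$, each bound can be tightened only $j+1$ times. So only $O((j+1)n/2^j)$ of these rows miss the shortcut. The exponential saving outweighs the cost $j$ from Idea~2, and the sum over $j$ converges.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model and conventions.}
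As in \cite{Ding26}, the machine is a word-RAM with $\Theta(\log n)$-bit words. The input is a pair of tables $+,\cdot\colon S\times S\to S$ with $S=\{1,\dots,n\}$ and $n\ge2$. We write $ab$ for $a\cdot b$. Groups are written additively but \emph{need not be abelian}, and $\gen{Y}$ is the subgroup generated by $Y$. Logarithms are binary.

\begin{definition}[Ring axioms]\label{def:axioms}
The ring axioms are the following.
\begin{itemize}[noitemsep]
\item \ax{Add}, \ax{Comm}: addition is associative, respectively commutative.
\item \ax{Zero}: there is an element $0$ with $0+x=x+0=x$ for all $x$.
\item \ax{Neg}: \ax{Zero} holds, and for each $x$ there is $y$ with $x+y=y+x=0$.
\item \ax{Mul}: multiplication is associative.
\item \ax{Left}, \ax{Right}: $a(b+c)=ab+ac$, respectively $(b+c)a=ba+ca$, for all $a,b,c$.
\end{itemize}
Thus $(S,+)$ is a group exactly when \ax{Add} and \ax{Neg} hold.
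\end{definition}

\begin{definition}[Near-ring, skew truss, skew brace]
Let $(S,+)$ be a group. Then $(S,+,\cdot)$ is a \emph{near-ring} if \ax{Mul} and \ax{Left} hold. It is a \emph{skew truss} if \ax{Mul} holds and
\begin{equation}\label{eq:truss}
a(b+c)=ab-a0+ac\qquad\text{for all }a,b,c\in S.
\end{equation}
A \emph{skew brace} is a skew truss in which $(S,\cdot)$ is a group and $a0=a$ for all $a$.
\end{definition}

Over a group, \ax{Left} is equivalent to \eqref{eq:truss} together with $a0=0$ for all $a$. Right-handed versions of all these notions are obtained by transposing the multiplication table. If we put
\[
\bar a(c):=-a0+ac,
\]
then \eqref{eq:truss} says exactly that every $\bar a$ is an endomorphism of $(S,+)$.

\paragraph{Scanning.}
All our subgroup computations use Algorithm~\ref{alg:extend}. It maintains a set $H$, a list $\Gamma$ of generators, and a list $P$ of pairs. Initially $H=\{0\}$ and both lists are empty. To \emph{scan} a list of elements is to go through it and call \textsc{Extend}$(g)$ for each $g$ that is not in $H$ at its turn. We store $H$ both as a list and by marks in an array of length $n$. The array is allocated once, and cleared after a scan in time $O(|H|)$.

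\begin{algorithm}[t]
\caption{\textsc{Extend}$(g)$, for $g\notin H$}
\label{alg:extend}
\begin{algorithmic}[1]
\State append $g$ to $\Gamma$; set $H_{\mathrm{old}}\gets H$ and $T\gets(0)$
\For{each $t$ in the growing list $T$ and each $\gamma\in\Gamma$}
  \State append $(t,\gamma)$ to $P$; set $u\gets t+\gamma$
  \If{$u\notin H$}
    \State append $u$ to $T$
    \For{$h\in H_{\mathrm{old}}$}
      \State \textbf{fail} if $h+u\in H$; otherwise insert $h+u$ into $H$ and append $(h,u)$ to $P$
    \EndFor
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Scanning]\label{lem:scan}
Assume only that $+$ satisfies \ax{Zero}, and scan a list of length $\ell$. Let $H,\Gamma,P$ denote the final values.
\begin{enumerate}[label=(\alph*)]
\item Each successful call at least doubles the current set. A successful scan takes time $O(\ell+|H|)$ and has $|P|\le4|H|$. A failing scan takes time $O(\ell+n)$.
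\item Suppose that the scan succeeds. Let $\Phi$ map $S$ into a monoid, with $\Phi(0)=1$ and $\Phi(x+y)=\Phi(x)\Phi(y)$ for all $(x,y)\in P$. Then $\Phi(H)$ is the submonoid generated by $\Phi(\Gamma)$.
\item If $(S,+)$ is a group, then the scan succeeds, and $H=\gen{\Gamma}$ is the subgroup generated by the list.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_i$ be the set after the $i$-th call, let $g_i$ be the argument of that call, and let $T$ be its final list.

(a) If the call succeeds, then $H_i$ is the disjoint union of the sets $H_{i-1}+t$ for $t\in T$, each of size $|H_{i-1}|$. It contains $0+g_i=g_i\notin H_{i-1}$, so $|T|\ge2$. Hence $|H_{i-1}|\ge2^{i-1}\ge i$. The call records at most $|T|\,i+|T|\,|H_{i-1}|\le2|H_i|$ pairs and takes time $O(|H_i|)$. Summing the geometric series gives the bounds for a successful scan. In a failing call, all sets $H_{i-1}+t$ except the last are complete and disjoint, so the same count gives time $O(n)$.

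(b) Let $M_i$ be the submonoid generated by $\Phi(g_1),\dots,\Phi(g_i)$, and assume inductively that $\Phi(H_{i-1})=M_{i-1}$. The recorded pairs $(h,u)$ give $\Phi(H_i)=M_{i-1}\Phi(T)$. Each nonzero $u\in T$ equals $t+\gamma$ for a recorded pair with $t$ earlier in $T$. Hence $\Phi(T)\subseteq M_i$, and so $\Phi(H_i)\subseteq M_i$. Conversely, for $t\in T$ and $s\le i$ we have $t+g_s\in H_i$, and therefore
\[
\Phi(t)\Phi(g_s)=\Phi(t+g_s)\in M_{i-1}\Phi(T).
\]
Thus $M_{i-1}\Phi(T)$ contains $1$ and is closed under right multiplication by each $\Phi(g_s)$. So it contains $M_i$.

(c) Assume inductively that $H_{i-1}$ is a subgroup. Whenever the call tests $u\notin H$, the current set is a union of right cosets of $H_{i-1}$. The new coset is disjoint from it, so the call succeeds. By (b) with $\Phi$ the identity map, $H_i$ is the submonoid generated by $g_1,\dots,g_i$. In a finite group this is a subgroup.
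\end{proof}

\section{Verifying Distributivity over Any Group in Linear Time}\label{sec:dist}

The list $P$ from a single scan of $S$ certifies both the associativity of addition and the law~\eqref{eq:truss}. See Algorithm~\ref{alg:affine}.

\begin{algorithm}[t]
\caption{\textsc{VerifyAffine}$(+,\cdot)$}
\label{alg:affine}
\begin{algorithmic}[1]
\State \textbf{reject} unless \ax{Neg} holds; store $0$ and a table of inverses
\State scan $S$ to obtain $P$; \textbf{reject} if the scan fails
\State \textbf{reject} unless $(x+y)+c=x+(y+c)$ for all $(x,y)\in P$ and $c\in S$ \label{ln:group}
\State \textbf{reject} unless $a(x+y)=ax-a0+ay$ for all $(x,y)\in P$ and $a\in S$ \label{ln:affine}
\State \textbf{accept}
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Distributivity verification]\label{thm:affine}
Algorithm~\ref{alg:affine} runs in time $O(n^2)$ and accepts exactly when $(S,+)$ is a group and \eqref{eq:truss} holds.
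\end{theorem}

\begin{proof}
If $(S,+)$ is a group, the scan succeeds by Lemma~\ref{lem:scan}(c). The later checks are instances of the required laws. This proves completeness.

For soundness, suppose that the algorithm accepts. The scan ends with $H=S$. Let $L_x$ be the map $c\mapsto x+c$. By line~\ref{ln:group}, $\Phi(x)=L_x$ satisfies the hypothesis of Lemma~\ref{lem:scan}(b), in the monoid of maps $S\to S$. So for all $x,y$ there is $z$ with $L_x\circ L_y=L_z$. Evaluating at $0$ gives $z=x+y$. Hence $+$ is associative, and $G=(S,+)$ is a group.

Now fix $a$. By line~\ref{ln:affine}, the map $\Phi(x)=(x,\bar a(x))\in G\times G$ also satisfies the hypothesis of Lemma~\ref{lem:scan}(b). So the graph of $\bar a$ is closed under addition, which means that $\bar a$ is an endomorphism. This is \eqref{eq:truss}.

Since $|P|\le4n$, every line takes time $O(n^2)$.
\end{proof}

\section{Verifying Associativity in Linear Time}\label{sec:assoc}

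Throughout this section, $G=(S,+)$ is a group and \eqref{eq:truss} holds. Define
\[
K_a:=\{w\in G: aw=a0\}=\ker\bar a,
\qquad
E(a,b):=\{c\in G:(ab)c=a(bc)\}.
\]
Membership in either set can be tested in constant time. Since $\bar a$ is an endomorphism,
\begin{equation}\label{eq:fibers}
ab=ab'\iff -b+b'\in K_a,
\qquad\text{and hence}\qquad |aG|=n/|K_a|.
\end{equation}
A pair $(a,b)$ is \emph{good} if $E(a,b)=G$. Row $a$ is \emph{good} if $(a,b)$ is good for every $b$. We must decide whether all rows are good.

\paragraph{Preprocessing.}
We begin with two necessary conditions and three families of generators.

\begin{lemma}[Preprocessing]\label{lem:pre}
In time $O(n^2)$ we can either correctly report that multiplication is not associative, or do both of the following.
\begin{enumerate}[label=(\alph*)]
\item Certify that, for all $a,b$, the set $E(a,b)$ is a subgroup containing $K_b$.
\item Compute, for each $b$, the list $K_b$ and sets $Q_b,C_b$ such that
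\[
\gen{K_b\cup Q_b}=G,\quad |Q_b|\le\log|bG|,
\qquad
\gen{bG\cup C_b}=G,\quad |C_b|\le\log|K_b|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), read $K_b$ from row $b$ and scan it. This gives a generating set $\Gamma_b$ of $K_b$ with $|\Gamma_b|\le\log n$. Continue the scan through $S$, and let $Q_b$ consist of the additional generators. Each of them at least doubles the subgroup, so $|Q_b|\le\log(n/|K_b|)=\log|bG|$. Likewise, scan $bG$ and then $S$, and let $C_b$ consist of the generators added in the second part. Then $|C_b|\le\log(n/|bG|)=\log|K_b|$. This takes $O(n)$ time for each $b$.

For (a), we check that
\begin{equation}\label{eq:pre}
(ab)0=a(b0)\qquad\text{and}\qquad K_b\subseteq K_{ab}\qquad\text{for all }a,b.
\end{equation}
Both conditions follow from associativity: for the second, $bw=b0$ gives $(ab)w=a(bw)=a(b0)=(ab)0$. The first is checked directly. As $K_{ab}$ is a subgroup, the second says that for each $b$ and each $w\in\Gamma_b$, the set $Gb=\{ab:a\in G\}$ is disjoint from $Z_w=\{d:dw\ne d0\}$. We build all the sets $Gb$ and $Z_w$ as packed bit vectors in time $O(n^2)$. There are at most $n\log n$ disjointness tests, and each takes $O(n/\log n)$ word operations.

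Suppose that \eqref{eq:pre} holds. We have
\[
(ab)c=(ab)0+\overline{ab}(c),
\qquad
a(bc)=a0+\bar a\bigl(b0+\bar b(c)\bigr)=a(b0)+\bar a(\bar b(c)).
\]
So $E(a,b)$ is the set on which the endomorphisms $\overline{ab}$ and $\bar a\circ\bar b$ agree, and this is a subgroup. Both endomorphisms vanish on $K_b$.
\end{proof}

From now on we assume that preprocessing has succeeded.

\paragraph{Four inference rules.}
For $w\in G$, put
\[
D_w:=\gen{\,-bc+(b+w)c \;:\; b,c\in G\,}.
\]
These subgroups appear only in the analysis.

\begin{lemma}[Inference rules]\label{lem:rules}
Let $a,b,x,w\in G$.
\begin{enumerate}[label=(\roman*)]
\item If $Q_b\subseteq E(a,b)$, then $(a,b)$ is good.
\item Suppose that $(y,x)$ is good for every $y$, and that $(a,bx)$ is good. If $\{x\}\cup C_x\subseteq E(a,b)$, then $(a,b)$ is good.
\item If row $a$ is good and $w\in K_a$, then $D_w\subseteq K_a$.
\item Suppose that $K_a$ is generated by elements $v$ with $D_v\subseteq K_a$. Then $E(a,b)=E(a,b')$ whenever $ab=ab'$.
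\end{enumerate}
\end{lemma}

\begin{proof}
(i) The subgroup $E(a,b)$ contains $K_b\cup Q_b$, which generates $G$.

(ii) For every $c\in G$,
\[
(ab)(xc)=((ab)x)c=(a(bx))c=a((bx)c)=a(b(xc)).
\]
The four equalities use, in order, that $(ab,x)$ is good, that $x\in E(a,b)$, that $(a,bx)$ is good, and that $(b,x)$ is good. Thus the subgroup $E(a,b)$ contains $xG\cup C_x$, which generates $G$.

(iii) For all $b,c$ we have $a(b+w)=ab$, and so
\[
a((b+w)c)=(a(b+w))c=(ab)c=a(bc).
\]
By \eqref{eq:fibers}, $-bc+(b+w)c\in K_a$.

(iv) Let $v\in K_a$ satisfy $D_v\subseteq K_a$. By \eqref{eq:fibers}, $a(b+v)=ab$ and $a((b+v)c)=a(bc)$ for all $b,c$. Hence $E(a,b+v)=E(a,b)$ for all $b$. The elements $v$ with this last property are closed under addition, so they include all of $K_a$. Now apply \eqref{eq:fibers} again.
\end{proof}

\paragraph{A forest for each kernel size.}
Partition the rows into the classes
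\[
S_j:=\{a\in G: 2^j\le|K_a|<2^{j+1}\},\qquad 0\le j\le\log n.
\]
We treat each nonempty class separately. Fix one, and write $m=|S_j|$ and $\delta=m/n$.

\begin{lemma}[Forest]\label{lem:forest}
In time $O(mn+n\log n)$ we can construct a set $X\subseteq S_j$ and a rooted forest on $G$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $|X|\le2\sqrt n$.
\item The parent of each non-root $b$ is $b\cdot x_b$, for a recorded element $x_b\in X$.
\item All but at most $2\sqrt n$ roots $b$ satisfy $|bG|\le2\sigma(b)/\delta$, where $\sigma(b)$ is the size of the tree of $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $n$ isolated vertices and $X=\emptyset$, and perform one round for each $x\in S_j$. Call a root $b$ \emph{escaping} if $bx$ lies outside its tree at the start of the round. If fewer than $\sqrt n$ roots are escaping, skip $x$. Otherwise add $x$ to $X$ and go through the escaping roots $b$. If $bx$ is still outside the tree of $b$, make $bx$ the parent of $b$ and set $x_b=x$. This creates no cycle, and (b) holds.

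In a round that is not skipped, each tree with an escaping root ends up merged with at least one other tree. Merging $t\ge2$ trees lowers the number of trees by $t-1\ge t/2$. So the round lowers this number by at least $\sqrt n/2$, which proves (a).

For (c), call $(b,x)$ a \emph{miss} if $b$ is a root of the final forest, $x\in S_j$, and $bx$ lies outside the final tree of $b$. Such a $b$ was a root throughout, and trees only grow. So an element $x\in X$ has no misses, since otherwise $b$ would have received a parent in its round. A skipped $x$ has fewer than $\sqrt n$ misses. There are thus at most $m\sqrt n$ misses, and at most $2\sqrt n$ roots have more than $m/2$ of them. For any other root $b$, at least $m/2$ elements $x$ have $bx$ in the tree of $b$. By \eqref{eq:fibers}, each value $bx$ arises from at most $|K_b|$ elements $x$. Hence
\[
\sigma(b)\ge\frac{m}{2|K_b|}=\frac{\delta\,|bG|}{2}.
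\]

To implement this, store at each vertex a label for its tree, and relabel the smaller tree at each merge. All relabeling takes time $O(n\log n)$. The rest takes $O(n)$ per round.
\end{proof}

The forest assigns a \emph{test set} to each $b\in G$:
\[
U_b:=\begin{cases}Q_b&\text{if $b$ is a root,}\\ \{x_b\}\cup C_{x_b}&\text{otherwise.}\end{cases}
\]
For a non-root, $|C_{x_b}|<j+1$, so $|U_b|\le j+1$. For a root that satisfies the bound in Lemma~\ref{lem:forest}(c), we have $|U_b|\le1+\log(1/\delta)+\log\sigma(b)$. The terms $\log\sigma(b)$ sum to at most $n$, because the trees are disjoint. The other roots contribute at most $2\sqrt n\log n=O(n)$ in total. Therefore, for every $B\subseteq G$,
\begin{equation}\label{eq:cost}
\sum_{b\in B}|U_b|\le|B|\bigl(j+1+\log(1/\delta)\bigr)+O(n).
\end{equation}

\paragraph{Verifying one class.}
Algorithm~\ref{alg:class} goes through the rows in $S_j$. For each $w$ it maintains a subgroup $N_w$, which is its current upper bound on $D_w$.

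\begin{algorithm}[t]
\caption{\textsc{VerifyClass}$(j)$}
\label{alg:class}
\begin{algorithmic}[1]
\State construct $X$ and the forest of Lemma~\ref{lem:forest} \label{ln:forest}
\State \textbf{reject} unless $Q_x\subseteq E(y,x)$ for all $x\in X$ and $y\in G$ \label{ln:X}
\State $N_w\gets G$ for all $w\in G$ \label{ln:init}
\For{$a\in S_j$}
  \State $W\gets\{0\}$ and $F\gets\emptyset$
  \For{each $w\in K_a$ that is not in $W$ at its turn} \label{ln:kernel}
    \State \textbf{if} $N_w\subseteq K_a$ \textbf{then} $W\gets\gen{W\cup\{w\}}$ \textbf{else} add $w$ to $F$ \label{ln:contain}
  \EndFor
  \For{$b\in G$, with parents before children} \label{ln:sweep}
    \State skip $b$ if $W=K_a$ and some earlier $b'$ has $ab'=ab$
    \State otherwise, \textbf{reject} unless $U_b\subseteq E(a,b)$ \label{ln:test}
  \EndFor
  \State $N_w\gets N_w\cap K_a$ for all $w\in F$ \label{ln:update}
\EndFor
\State \textbf{accept}
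\end{algorithmic}
\end{algorithm}

\begin{lemma}[Correctness]\label{lem:correct}
If Algorithm~\ref{alg:class} rejects, then multiplication is not associative. If it accepts, then every row in $S_j$ is good.
\end{lemma}

\begin{proof}
Every rejection exhibits a non-associative triple. Suppose that the algorithm accepts. By line~\ref{ln:X} and rule (i), $(y,x)$ is good for all $y\in G$ and $x\in X$.

We maintain the invariant $D_w\subseteq N_w$ for all $w$, which holds initially. Consider the iteration for $a$. We show, by induction along the order in line~\ref{ln:sweep}, that each pair $(a,b)$ is good.
\begin{itemize}
\item If $b$ is skipped, then $K_a=W$ is generated by elements $w$ with $D_w\subseteq N_w\subseteq K_a$. By rule (iv), $E(a,b)=E(a,b')=G$.
\item If $b$ is a root and is tested, then rule (i) applies.
\item If $b$ is a non-root and is tested, then its parent $b\cdot x_b$ came earlier. So $(a,b\cdot x_b)$ is good, and rule (ii) applies.
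\end{itemize}
Hence row $a$ is good. Since $F\subseteq K_a$, rule (iii) shows that line~\ref{ln:update} preserves the invariant.
\end{proof}

\begin{lemma}[Running time]\label{lem:time}
Algorithm~\ref{alg:class} can be implemented in time
\[
O\bigl(mn+2^jn+(j+1)^2\,2^{-j/2}\,n^2+n^{3/2}\log n\bigr).
\]
\end{lemma}

\begin{proof}
A rejection only shortens the run, so we may count completed iterations and add $O(n\log n)$ for the last one. Lines~\ref{ln:forest}--\ref{ln:init} take time $O(mn+n^{3/2}\log n)$, because $|X|\le2\sqrt n$ and $|Q_x|\le\log n$.

\emph{Maintaining the bounds.}
Until its first update, $N_w$ is a pointer to one shared generating set of $G$. Afterwards it is stored as a list, together with at most $\log n$ generators found by scanning the list. An update happens only when $N_w\not\subseteq K_a$. The first update makes $|N_w|<2^{j+1}$. Each later one replaces $N_w$ by a proper subgroup, and so at least halves it. Hence each $N_w$ is updated at most $j+1$ times. Writing $F_a$ for the set $F$ in the iteration for $a$, we get
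\begin{equation}\label{eq:potential}
\sum_{a\in S_j}|F_a|\le(j+1)n.
\end{equation}
The first update of $N_w$ copies and scans $K_a$, in time $O(2^j)$. Each later one filters and rescans the list, in time $O(|N_w|)$. These costs decrease geometrically, so line~\ref{ln:update} takes time $O(2^jn)$ in total.

\emph{Computing $W$.}
We grow $W$ by calls to \textsc{Extend}, at a cost of $O(n)$ per row. The containment in line~\ref{ln:contain} is tested on the generators of $N_w$, in time $O(\log n)$. In the iteration for $a$, this test succeeds at most $\log n$ times and fails $|F_a|$ times. By \eqref{eq:potential}, lines~\ref{ln:kernel}--\ref{ln:contain} take time $O(mn+n\log^2n)$ in total.

\emph{Fast rows.}
Call $a$ \emph{fast} if $W=K_a$ when line~\ref{ln:sweep} is reached, and \emph{slow} otherwise. Skipping takes constant time per element if we mark the values $ab$ seen so far. For a fast row, line~\ref{ln:test} is executed for $|aG|\le n/2^j$ elements $b$. By \eqref{eq:cost}, all fast rows together cost
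\[
m\cdot O\Bigl(n+\frac{n}{2^j}\bigl(j+1+\log(1/\delta)\bigr)\Bigr)=O(mn+2^{-j}n^2).
\]
Here we used $j+1\le2^j$ and $\delta\log(1/\delta)\le1$.

\emph{Slow rows.}
If $a$ is slow, then the final $W$ is a proper subgroup of $K_a$. Every element of $K_a\setminus W$ was tested in line~\ref{ln:contain} and added to $F_a$. Thus $|F_a|\ge|K_a|/2\ge2^{j-1}$. By \eqref{eq:potential}, there are at most $\eta n$ slow rows, where $\eta=(j+1)2^{1-j}$. There are also at most $\delta n$ of them. By \eqref{eq:cost}, they cost
\[
O\Bigl(\min\{\delta,\eta\}\,n^2\bigl(j+1+\log(1/\delta)\bigr)\Bigr)
=O\Bigl(n^2\bigl(\eta(j+1)+\sqrt{\eta}\cdot\sqrt\delta\log(1/\delta)\bigr)\Bigr).
\]
The function $\sqrt\delta\log(1/\delta)$ is bounded on $(0,1]$, so this is $O((j+1)^2\,2^{-j/2}n^2)$. Adding all contributions proves the lemma.
\end{proof}

\begin{theorem}[Associativity verification]\label{thm:assoc}
Suppose that $(S,+)$ is a group and \eqref{eq:truss} holds. Then one can decide deterministically in time $O(n^2)$ whether multiplication is associative.
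\end{theorem}

\begin{proof}
Run the preprocessing of Lemma~\ref{lem:pre}, and then run \textsc{VerifyClass}$(j)$ for every nonempty class. Accept if no step rejects. This is correct by Lemmas~\ref{lem:pre} and~\ref{lem:correct}.

For the running time, sum Lemma~\ref{lem:time} over $0\le j\le\log n$. The class sizes sum to $n$, we have $\sum_j2^j\le2n$, and the series $\sum_j(j+1)^22^{-j/2}$ converges. The total is $O(n^2+n^{3/2}\log^2n)=O(n^2)$.
\end{proof}

\section{Verifying Near-Rings and Skew Trusses in Linear Time}\label{sec:main}

The two tests now combine to give the main theorem.

\begin{theorem}[Main theorem]\label{thm:main}
Each of the following can be decided deterministically in time $O(n^2)$:
\begin{enumerate}[label=(\alph*)]
\item whether $(S,+,\cdot)$ is a skew truss, a near-ring, or a skew brace;
\item whether $(S,+,\cdot)$ satisfies $\X$, for any set $\X$ of ring axioms that contains \ax{Add}, \ax{Neg}, and at least one of \ax{Left} and \ax{Right}.
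\end{enumerate}
\end{theorem}

\begin{proof}
For skew trusses, apply Theorem~\ref{thm:affine} and then Theorem~\ref{thm:assoc}. For near-rings, check also that $a0=0$ for all $a$. For skew braces, check instead that $a0=a$ for all $a$, and that multiplication has a neutral element and inverses. These extra checks take time $O(n^2)$.

For (b), we may assume that $\ax{Left}\in\X$, after transposing the multiplication table if necessary. Theorem~\ref{thm:affine} and the check $a0=0$ verify \ax{Add}, \ax{Zero}, \ax{Neg}, and \ax{Left}. If they are required, we check \ax{Comm} directly, \ax{Right} by the same test on the transposed table, and \ax{Mul} by Theorem~\ref{thm:assoc}.
\end{proof}

The bound is optimal. For $n\ge3$, take the zero multiplication on a group. Changing any single entry leaves a row that is not an endomorphism, so a verifier for \ax{Left} must read all $n^2$ entries.

\paragraph{Adding identities.}
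With both distributive laws and commutative addition, the generator argument of~\cite{Ding26} extends from associativity to arbitrary identities, by the standard device of polynomial interpolation. This covers, for example, Lie rings, Jordan rings, and alternative rings.

\begin{theorem}[Additional identities]\label{thm:identities}
Fix finitely many identities in the operations $+,-,\cdot,0$. One can decide deterministically in time $O(n^2)$ whether $(S,+)$ is an abelian group, both distributive laws hold, and the identities hold.
\end{theorem}

\begin{proof}
Verify the first two conditions by Theorem~\ref{thm:main}(b), and find additive generators $g_1,\dots,g_k$ with $k\le\log n$. Each identity can now be written as $t(x_1,\dots,x_r)=0$, where $t$ is an integer combination of parenthesized monomials of degree at most a constant $d$. For $u\in\N^{r\times k}$, let $f(u)$ be the value of $t$ at $x_i=\sum_su_{is}g_s$. Every assignment arises in this way.

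By distributivity, $f$ is a polynomial in $u$ of degree at most $d$, with coefficients in $(S,+)$. Every monomial in $u$ is an integer combination of products of binomial coefficients, so
\[
f(u)=\sum_{|\beta|\le d}\binom u\beta c_\beta,
\qquad\text{where }\ \binom u\beta=\prod_{i,s}\binom{u_{is}}{\beta_{is}},\quad |\beta|=\sum_{i,s}\beta_{is},\quad c_\beta\in S.
\]
The value $f(\beta)$ is $c_\beta$ plus a combination of coefficients $c_{\beta'}$ with $|\beta'|<|\beta|$. By induction, $f$ vanishes identically if and only if it vanishes at all $\beta$ with $|\beta|\le d$. There are only $O(\log^dn)$ such points to check.
\end{proof}

\section{Hardness without an Additive Group}\label{sec:hard}

It remains to show that each of \ax{Add} and \ax{Neg} is needed in Theorem~\ref{thm:main}(b), unless triangles can be detected in quadratic time.

\begin{theorem}[Hardness]\label{thm:hard}
Let $\X$ be a set of ring axioms that contains \ax{Left} or \ax{Right}, but does not contain both \ax{Add} and \ax{Neg}. Given a simple graph on $n$ vertices, one can construct in time $O(n^2)$ a structure with at most $6n+7$ elements that satisfies $\X$ if and only if the graph is triangle-free.
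\end{theorem}

\begin{proof}
By transposition, assume that $\ax{Left}\in\X$. Let $V$ be the vertex set. We first define operations on
\[
B=\{p_v,q_v,r_v:v\in V\}\cup\{1,\Delta,\infty\}.
\]
The element $1$ is neutral for multiplication. Whenever $u$ and $v$ are adjacent, put
\[
r_u+r_v=\Delta,\qquad p_uq_v=r_v.
\]
All other sums and products equal $\infty$. Addition is commutative. Every sum of three elements equals $\infty$, and so does every product of three elements other than $1$. Hence both operations are associative.

The distributive laws are trivial for $a=1$. For $a\ne1$ we have $a(b+c)=(b+c)a=\infty$. So \ax{Left} fails at $a$ exactly when row $a$ contains entries $r_v$ and $r_w$ with $v,w$ adjacent, and \ax{Right} fails at $a$ exactly when column $a$ does. For $a\ne1$, column $a$ contains $r_v$ for at most one vertex $v$, so \ax{Right} holds. The same is true of row $a$ unless $a=p_u$ for some $u$. Row $p_u$ contains $r_v$ precisely for the neighbors $v$ of $u$. Thus \ax{Left} holds in $B$ if and only if the graph is triangle-free.

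Now let $\Sigma$ be $\{+1\}$ or $\{+1,-1\}$, and put $B_\Sigma=\{0\}\cup(\Sigma\times B)$. Let $0$ be neutral for addition and absorbing for multiplication, and define
\[
(\varepsilon,x)(\varepsilon',y)=(\varepsilon\varepsilon',xy),
\qquad
(\varepsilon,x)+(\varepsilon',y)=\begin{cases}(\varepsilon,x+y)&\text{if }\varepsilon=\varepsilon',\\0&\text{otherwise.}\end{cases}
\]
Then \ax{Comm}, \ax{Zero}, and \ax{Mul} hold. An instance of a distributive law holds if one of its variables is $0$. It also holds if the two summands have opposite signs, since both sides are then $0$. Every other instance is equivalent to the corresponding instance in $B$. So \ax{Right} holds in $B_\Sigma$, and \ax{Left} holds if and only if the graph is triangle-free.

If $\ax{Neg}\notin\X$, take $\Sigma=\{+1\}$, for which \ax{Add} holds. Otherwise $\ax{Add}\notin\X$, and we take $\Sigma=\{+1,-1\}$, for which \ax{Neg} holds. In both cases every axiom of $\X$ other than \ax{Left} is satisfied.
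\end{proof}

Theorems~\ref{thm:main}(b) and~\ref{thm:hard} together prove Theorem~\ref{thm:intro-dichotomy}. The structure $B_{\{+1\}}$ has an absorbing zero and a multiplicative identity, so we also obtain the following.

\begin{corollary}[Semirings]
If semirings with identity can be verified in time $O(n^c)$ for some $c\ge2$, then triangles in $n$-vertex graphs can be detected in time $O(n^c)$. This holds for deterministic and for randomized algorithms.
\end{corollary}

The only subsets of the ring axioms not covered by the dichotomy are those with no distributive law. For these the two tables are unrelated, and \cite{RS00} gives a randomized $O(n^2)$-time test. Matching this deterministically for all such subsets amounts to the open associativity problem stated in Section~\ref{sec:intro}.

\begin{thebibliography}{EGKK24}

\bibitem[Bea26]{Beals26}
Beals.
\newblock Work on linear-time group verification without the classification of finite simple groups, 2026.
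\newblock Cited as reported in \cite{Ding26}.

\bibitem[Brz19]{Brz19}
T.~Brzezi\'nski.
\newblock Trusses: between braces and rings.
\newblock \emph{Transactions of the AMS}, 372, 2019. arXiv:1710.02870.

\bibitem[But91]{But91}
G.~Butler.
\newblock \emph{Fundamental Algorithms for Permutation Groups}.
\newblock Lecture Notes in Computer Science 559, Springer, 1991.

\bibitem[CP61]{CP61}
A.~H. Clifford and G.~B. Preston.
\newblock \emph{The Algebraic Theory of Semigroups, Volume I}.
\newblock American Mathematical Society, 1961.

\bibitem[DFG$^+$26]{DFG26}
B.~Dudek, N.~Fischer, G.~Gokaj, C.~Jin, M.~K\"unnemann, X.~Mao, and M.~Red\v{z}i\'c.
\newblock Classifying identities: subcubic distributivity checking and hardness from arithmetic progression detection.
\newblock In \emph{STOC}, 2026. arXiv:2603.28843.

\bibitem[Din26]{Ding26}
Y.~Ding.
\newblock Fake it until you make it: linear-time verification of rings and fields.
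\newblock arXiv:2608.07272, 2026.

\bibitem[EGKK24]{EGKK24}
S.~Evra, S.~Gadot, O.~Klein, and I.~Komargodski.
\newblock Verifying groups in linear time.
\newblock In \emph{FOCS}, 2024.

\bibitem[GV17]{GV17}
L.~Guarnieri and L.~Vendramin.
\newblock Skew braces and the Yang--Baxter equation.
\newblock \emph{Mathematics of Computation}, 86:2519--2534, 2017.

\bibitem[Pil83]{Pilz83}
G.~Pilz.
\newblock \emph{Near-Rings: The Theory and Its Applications}.
\newblock North-Holland, revised edition, 1983.

\bibitem[RS00]{RS00}
S.~Rajagopalan and L.~J. Schulman.
\newblock Verification of identities.
\newblock \emph{SIAM Journal on Computing}, 29(4):1155--1163, 2000.

\end{thebibliography}

\end{document}
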